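\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[scale=0.75]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\toP}{\overset{\Prob}{\longrightarrow}}
\newcommand{\tod}{\overset{d}{\Longrightarrow}}

\title{A short proof of the central limit theorem for stratified resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flenghi and Jourdain obtained a central limit theorem, with an explicit variance, for the stratified resampling of an i.i.d.\ sample weighted by a function of the positions. Their proof depends on a separate limit theorem for vectors of fractional parts, which in turn depends on the central limit theorem in total variation. We give a short and self-contained proof. We show that the conditional variance of the resampled population converges in probability. The normalization of the weights is handled by Chebyshev's inequality and a union bound, and the equidistribution of the cumulated weights modulo one follows from a telescoping sum. With a few more lines, the hypothesis that the law of the weight has an absolutely continuous component can be dropped: it is enough that the weight is not constant.
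\end{abstract}

\section{Introduction}

A particle filter approximates the conditional law of a hidden state by a population of weighted particles. To keep the mass from concentrating on a few of them, the population is regularly replaced by an equally weighted one, in which the expected number of copies of each particle is proportional to its weight \cite{Gordon}. In the stratified scheme of Kitagawa \cite{Kitagawa}, the weights of the $M$ particles are scaled so that they add up to $M$ and are laid end to end on $(0,M]$. A uniform point is drawn in each interval $(m-1,m]$, and the particle on which it falls is selected.

Central limit theorems are classical for multinomial and residual resampling, see Chopin \cite{Chopin}, Douc et al.\ \cite{DCM} and Douc and Moulines \cite{DM}. Gerber et al.\ \cite{GCW} proved one for stratified resampling when the particles are first sorted along the Hilbert curve, in which case the resampling noise disappears in the limit. Without sorting, this noise persists and depends on the fractional parts of the cumulated weights. These are delicate to study because they all involve the same random normalizing factor.

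Flenghi and Jourdain \cite[Theorem 2.2]{FJ} settled the unsorted case for i.i.d.\ particles, and theirs is the only earlier proof that we know. They expand a characteristic function in a series. The term of order $s$ requires the joint limit law of the weighted empirical mean and of the fractional parts at $s$ distant indices. This limit is the subject of a second paper \cite{FJ2}, where it is derived from the multidimensional central limit theorem in total variation.

In this paper, we prove the same theorem without using any result of \cite{FJ} or \cite{FJ2}. No joint limit law is needed, because the conditional variance of the resampled population is an average over the particles and satisfies a law of large numbers. This law rests on two observations.
\begin{itemize}
\item If the normalizing factor is replaced by a deterministic number, the fluctuating part of the average is a sum of terms which are uncorrelated beyond a fixed range, so it is large with probability $O(1/M)$. The actual factor tends to $1$ and only has to be known up to a small multiple of $1/M$. This leaves $o(M)$ values to consider, and a union bound suffices.
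\item The cumulated weights start at $0$ and end at the integer $M$, so the increments of any $1$-periodic function along them add up to zero. Together with the first observation, this identity forces their equidistribution modulo one.
\end{itemize}

Several ingredients are borrowed. The statement, the conditional decomposition of the variance and Propositions \ref{propH} and \ref{propformula} come from \cite{FJ}. We reprove both propositions, the second by a one-step covariance computation in place of a case analysis. Deducing asymptotic normality from the convergence of a conditional variance is the usual route for particle methods \cite{Chopin,DCM,DM}. Rounding a random parameter to a grid is a standard device, in the spirit of Le Cam's discretized estimators \cite[Section 5.7]{vdV}. Testing equidistribution on exponentials goes back to Weyl \cite{Weyl}, and our telescoping sum is a random version of the geometric sum used for the multiples of an irrational number. For partial sums without normalization, equidistribution is a theorem of Robbins \cite{Robbins}. We do not address the conjectures of \cite{FJ} on the later steps of a particle filter.

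Section \ref{secstatement} describes the scheme and states the theorem. Section \ref{secvariance} establishes the convergence of the variance and Section \ref{secclt} the convergence in distribution. The formula for the conditional variance is checked in Section \ref{secformula}, which completes the proof. Section \ref{secextension} extends the result to all non-constant weights.

\medskip
\noindent\textbf{Notation.} For $x\in\R$, we write $\lfloor x\rfloor$ and $\lceil x\rceil$ for the lower and upper integer parts, $\{x\}=x-\lfloor x\rfloor$ and $x^+=\max(x,0)$. The integral of $\phi$ against a measure $\eta$ is $\eta(\phi)$. Empty sums are zero. Limits are taken as $M\to\infty$, and $\toP$ and $\tod$ stand for convergence in probability and in distribution.

\section{Statement of the Main Result}\label{secstatement}

Let $(X_j)_{j\ge1}$ be i.i.d.\ with law $\eta$ on $\R^d$, and let $\F$ be the $\sigma$-algebra that they generate. Let $g:\R^d\to\R$ be measurable with $0<\underline g:=\inf g\le\bar g:=\sup g<\infty$. The scheme below is unchanged when $g$ is multiplied by a positive constant, so we normalize $\eta(g)=1$. We set $K:=\lceil\bar g/\underline g\rceil$ and
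\[
S_j:=\sum_{k=1}^jg(X_k),\qquad \lambda_M:=\frac M{S_M},\qquad w_j:=\lambda_Mg(X_j),\qquad W_j:=\lambda_MS_j .
\]
The dependence of the weights $w_j$ and of the cumulated weights $W_j$ on $M$ is left implicit. Note that $W_0=0$, $W_M=M$ and $1/\bar g\le\lambda_M\le1/\underline g$. By the law of large numbers, $\lambda_M\to1$ almost surely.

Let $(U_m)_{m\ge1}$ be i.i.d., uniform on $(0,1)$ and independent of $\F$. Stratified resampling produces the particles
\begin{equation}\label{defY}
Y_m^M:=\sum_{j=1}^M1_{\{W_{j-1}<m-U_m\le W_j\}}X_j,\qquad m=1,\dots,M,
\end{equation}
which are independent given $\F$. For a measurable function $f:\R^d\to\R$, the hypotheses of \cite{FJ} are the following.
\begin{description}
\item[I1] $f$ is bounded.
\item[I2] The law of $g(X_1)$ is not singular with respect to the Lebesgue measure, that is, its absolutely continuous component is non-zero.
\end{description}

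To write the limiting variance, we define for $x\in\R$ and $y,y_1,y_2,y_3\ge0$
\begin{align}
c(x,y)&:=\{x\}\,(1-\{x\}-y)^+,\nonumber\\
\beta_0(x,y_1)&:=c(x+y_1,0)+c(x,0)-2c(x,y_1),\label{beta0}\\
\beta_1(x,y_1,y_2,y_3)&:=2\big(c(x+y_1,y_2)-c(x+y_1,y_2+y_3)-c(x,y_1+y_2)+c(x,y_1+y_2+y_3)\big).\label{beta1}
\end{align}
For $x\in[0,1)$, these agree term by term with the functions $\beta_0$ and $\beta_1$ of \cite{FJ}.

\begin{remark}\label{remlip}
For $y\ge0$, the function $x\mapsto x(1-x-y)^+$ is $1$-Lipschitz on $[0,1]$ and vanishes at both endpoints. Hence $c$ is $1$-Lipschitz in $x$ on the whole of $\R$, and it is clearly $1$-Lipschitz in $y$. It follows that $\beta_0$ and $\beta_1$ are bounded, Lipschitz in all their arguments, and $1$-periodic in $x$.
\end{remark}

\begin{teo}[{\cite[Theorem 2.2]{FJ}}]\label{main}
Assume \textbf{I1-2}. Let $\sigma_1^2(f):=\eta\big(g^2(f-\eta(fg))^2\big)$ and $\sigma_2^2(f):=\sum_{k=0}^K\E(F_k)$, where
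\[
F_0:=f^2(X_1)\beta_0(U_1,g(X_1)),\qquad
F_k:=-f(X_1)f(X_{k+1})\,\beta_1\Big(U_1,g(X_1),\sum_{\ell=2}^kg(X_\ell),g(X_{k+1})\Big)\quad(k\ge1).
\]
Then
\begin{equation}\label{limvar}
\lim_{M\to\infty}\Var\Big(\frac1{\sqrt M}\sum_{m=1}^Mf(Y_m^M)\Big)=\sigma_1^2(f)+\sigma_2^2(f)
\end{equation}
and
\begin{equation}\label{limlaw}
T_M:=\sqrt M\Big(\frac1M\sum_{m=1}^Mf(Y_m^M)-\eta(fg)\Big)\tod\mathcal N\big(0,\sigma_1^2(f)+\sigma_2^2(f)\big).
\end{equation}
\end{teo}

Throughout the proof, we write $H_M:=\E(T_M\mid\F)$ and $V_M:=\Var(T_M\mid\F)$, so that the variance in \eqref{limvar} is
\begin{equation}\label{split}
\Var(T_M)=\Var(H_M)+\E(V_M).
\end{equation}

\section{Asymptotic Variance}\label{secvariance}

The first term in \eqref{split} is the familiar error of self-normalized importance sampling.

\begin{prop}\label{propH}
Under \textbf{I1}, $H_M\tod\mathcal N(0,\sigma_1^2(f))$ and $\Var(H_M)\to\sigma_1^2(f)$.
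\end{prop}

\begin{proof}
Let $h:=g(f-\eta(fg))$ and $Z_M:=M^{-1/2}\sum_{j=1}^Mh(X_j)$. Then $\eta(h)=0$ and $\Var(Z_M)=\eta(h^2)=\sigma_1^2(f)$. By \eqref{defY}, the conditional expectation of $\sum_mf(Y_m^M)$ is $\sum_jw_jf(X_j)$, so $H_M=\lambda_MZ_M$. Expanding the fourth power gives $\E(Z_M^4)\le3\|h\|_\infty^4$. By the Cauchy--Schwarz inequality and bounded convergence,
\[
\E\big((H_M-Z_M)^2\big)\le\E\big((\lambda_M-1)^4\big)^{1/2}\,\E\big(Z_M^4\big)^{1/2}\longrightarrow0 .
\]
Both claims follow, the first one by the classical central limit theorem for $Z_M$.
\end{proof}

For the second term, we show that $V_M$ itself converges, and not only its expectation.

\begin{teo}\label{teoV}
Under \textbf{I1-2}, $\E|V_M-\sigma_2^2(f)|\to0$.
\end{teo}

By \eqref{split} and Proposition \ref{propH}, this implies \eqref{limvar}. We need three preliminary results. The first is an exact formula, whose short proof is postponed to Section \ref{secformula}.

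\begin{prop}\label{propformula}
For every $M\ge1$,
\[
V_M=\frac1M\sum_{j=1}^Mf^2(X_j)\beta_0(W_{j-1},w_j)-\frac1M\sum_{k=1}^K\sum_{j=1}^{M-k}f(X_j)f(X_{j+k})\,\beta_1\Big(W_{j-1},w_j,\sum_{\ell=1}^{k-1}w_{j+\ell},w_{j+k}\Big).
\]
\end{prop}

The second says that, in an average over $j$, the block $\xi_j:=(X_j,\dots,X_{j+K})$ may be treated as if it were independent of $W_{j-1}$.

\begin{lemma}\label{decoupling}
Let $\Psi:\R\times(\R^d)^{K+1}\to\mathbb C$ be measurable. Suppose that, for some $L<\infty$ and all $u,v,x$, we have $|\Psi(u,x)|\le L$ and $|\Psi(u,x)-\Psi(v,x)|\le L|u-v|$. Let $\psi(u):=\E(\Psi(u,\xi_1))$. Then
\[
\frac1M\sum_{j=1}^M\big(\Psi(W_{j-1},\xi_j)-\psi(W_{j-1})\big)\toP0 .
\]
\end{lemma}

\begin{proof}
For a deterministic $t\in\R$, let
\[
D_j(t):=\Psi(tS_{j-1},\xi_j)-\psi(tS_{j-1}),\qquad A_M(t):=\frac1M\sum_{j=1}^MD_j(t).
\]
We have to show that $A_M(\lambda_M)\toP0$. Since $\xi_j$ is independent of $X_1,\dots,X_{j-1}$, we have $\E(D_j(t)\mid X_1,\dots,X_{j-1})=0$. Since $D_k(t)$ is a function of $X_1,\dots,X_{k+K}$, it is orthogonal to $D_j(t)$ when $j>k+K$. Moreover, $|D_j(t)|\le2L$ and $S_{j-1}\le\bar gM$ for $j\le M$. With $C:=\max(4L^2(2K+1),2L\bar g)$, we obtain for all $s,t\in\R$
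\begin{equation}\label{twobounds}
\E\big(|A_M(t)|^2\big)\le\frac CM\qquad\text{and}\qquad|A_M(t)-A_M(s)|\le CM|t-s| .
\end{equation}

Fix $\varepsilon,\delta>0$ and consider the grid of the points $1+n\varepsilon/M$ with $n\in\Z$ and $|n|\le\delta M/\varepsilon$. If $|\lambda_M-1|\le\delta$, some grid point $t$ lies within $\varepsilon/M$ of $\lambda_M$, and then $|A_M(\lambda_M)|\le|A_M(t)|+C\varepsilon$. A union bound over the grid and Chebyshev's inequality give
\[
\Prob\big(|A_M(\lambda_M)|>(1+C)\varepsilon\big)\le\Prob(|\lambda_M-1|>\delta)+\Big(\frac{2\delta M}\varepsilon+1\Big)\frac C{M\varepsilon^2}\ \underset{M\to\infty}{\longrightarrow}\ \frac{2C\delta}{\varepsilon^3}.
\]
Letting $\delta\to0$ ends the proof.
\end{proof}

The third result is the equidistribution of the cumulated weights modulo one. It is the only place where \textbf{I2} is used.

\begin{lemma}\label{equidistribution}
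Under \textbf{I2}, for every continuous $1$-periodic function $\psi$,
\[
\frac1M\sum_{j=1}^M\psi(W_{j-1})\toP\int_0^1\psi(u)\,du .
\]
\end{lemma}

\begin{proof}
Trigonometric polynomials are uniformly dense among such functions, and the claim is obvious for constants. It is therefore enough to treat $\psi(u)=e_\ell(u):=e^{2\pi\ii\ell u}$ with $\ell\in\Z\setminus\{0\}$, whose integral is zero. Since $W_0=0$ and $W_M=M$,
\begin{equation}\label{telescope}
\frac1M\sum_{j=1}^Me_\ell(W_{j-1})\big(e_\ell(w_j)-1\big)=\frac{e_\ell(W_M)-e_\ell(W_0)}M=0 .
\end{equation}
Replacing each $e_\ell(w_j)$ by $e_\ell(g(X_j))$ changes the left-hand side by at most $2\pi|\ell|\bar g|\lambda_M-1|$, which tends to $0$. Lemma \ref{decoupling} applied to $\Psi(u,x_0,\dots,x_K)=e_\ell(u)\big(e_\ell(g(x_0))-1\big)$ then yields
\[
\big(\eta(e_\ell\circ g)-1\big)\,\frac1M\sum_{j=1}^Me_\ell(W_{j-1})\toP0 .
\]
The constant $\eta(e_\ell\circ g)-1$ vanishes only if $\ell g(X_1)\in\Z$ almost surely, and \textbf{I2} rules this out.
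\end{proof}

\begin{proof}[Proof of Theorem \ref{teoV}]
For $t>0$, $u\in\R$ and $x=(x_0,\dots,x_K)$, let
\[
\Psi_t(u,x):=f^2(x_0)\beta_0(u,tg(x_0))-\sum_{k=1}^Kf(x_0)f(x_k)\,\beta_1\Big(u,tg(x_0),t\sum_{\ell=1}^{k-1}g(x_\ell),tg(x_k)\Big).
\]
By Remark \ref{remlip} and the boundedness of $f$ and $g$, this function is bounded, $1$-periodic in $u$, and Lipschitz in $(t,u)$ uniformly in $x$. The function $\psi(u):=\E(\Psi_1(u,\xi_1))$ is thus continuous and $1$-periodic, and $\int_0^1\psi(u)\,du=\sigma_2^2(f)$ by the definition of $\sigma_2^2(f)$.

By Proposition \ref{propformula}, $MV_M$ differs from $\sum_{j=1}^M\Psi_{\lambda_M}(W_{j-1},\xi_j)$ only by the terms with $j+k>M$. These are bounded, and there are at most $K^2$ of them. So, for a constant $C'$ which does not depend on $M$,
\[
\Big|V_M-\frac1M\sum_{j=1}^M\Psi_1(W_{j-1},\xi_j)\Big|\le C'\Big(\frac1M+|\lambda_M-1|\Big)\toP0 .
\]
Lemma \ref{decoupling} allows us to replace $\Psi_1(W_{j-1},\xi_j)$ by $\psi(W_{j-1})$ in this average, and Lemma \ref{equidistribution} then gives $V_M\toP\sigma_2^2(f)$. By conditional independence, $0\le V_M\le\|f\|_\infty^2$, so the convergence also holds in $L^1$.
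\end{proof}

\section{Central Limit Theorem}\label{secclt}

\begin{proof}[Proof of \eqref{limlaw}]
Fix $t\in\R$. We have $T_M-H_M=\sum_{m=1}^M\zeta_m$, where the variables
\[
\zeta_m:=\frac{f(Y_m^M)-\E(f(Y_m^M)\mid\F)}{\sqrt M}
\]
are independent and centered given $\F$, and $|\zeta_m|\le2\|f\|_\infty/\sqrt M$. Their conditional variances $v_m$ are at most $\|f\|_\infty^2/M$ and add up to $V_M$. By Taylor's formula, both $\E(e^{\ii t\zeta_m}\mid\F)$ and $e^{-t^2v_m/2}$ are within $C_tM^{-3/2}$ of $1-t^2v_m/2$, where $C_t$ depends only on $t$ and $\|f\|_\infty$. For complex numbers of modulus at most $1$, one has $|\prod_ma_m-\prod_mb_m|\le\sum_m|a_m-b_m|$. Therefore
\[
\Big|\E\big(e^{\ii t(T_M-H_M)}\mid\F\big)-e^{-t^2V_M/2}\Big|\le\frac{2C_t}{\sqrt M}.
\]
Since $H_M$ is $\F$-measurable and $a\mapsto e^{-a}$ is $1$-Lipschitz on $[0,\infty)$, we deduce that
\[
\Big|\E\big(e^{\ii tT_M}\big)-e^{-t^2\sigma_2^2(f)/2}\,\E\big(e^{\ii tH_M}\big)\Big|\le\frac{2C_t}{\sqrt M}+\frac{t^2}2\,\E|V_M-\sigma_2^2(f)| .
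\]
The right-hand side tends to $0$ by Theorem \ref{teoV}, and $\E(e^{\ii tH_M})\to e^{-t^2\sigma_1^2(f)/2}$ by Proposition \ref{propH}. L\'evy's continuity theorem gives \eqref{limlaw}.
\end{proof}

\section{Proof of Proposition \ref{propformula}}\label{secformula}

For $x\in[0,M]$, let $N(x):=\sum_{m=1}^M1_{\{m-U_m\le x\}}$. We claim that, for $0\le x\le x+y\le M$,
\begin{equation}\label{covN}
\Cov\big(N(x),N(x+y)\big)=c(x,y).
\end{equation}
Both sides vanish if $x=M$. Otherwise, the only random term of $N(x)$ is the one of index $m=\lfloor x\rfloor+1$, namely $1_{\{1-U_m\le\{x\}\}}$. The only term of $N(x+y)$ which involves this $U_m$ is $1_{\{1-U_m\le\{x\}+y\}}$. The covariance of these two indicators is $\{x\}-\{x\}\min(1,\{x\}+y)=c(x,y)$, as claimed.

By \eqref{defY}, $\sum_mf(Y_m^M)=\sum_jf(X_j)N_j$ with $N_j:=N(W_j)-N(W_{j-1})$. The $W_j$ are $\F$-measurable and the process $N$ is independent of $\F$. Expanding by bilinearity and comparing \eqref{covN} with \eqref{beta0} and \eqref{beta1}, we get, for $1\le j\le M$ and $1\le k\le M-j$,
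\[
\Var(N_j\mid\F)=\beta_0(W_{j-1},w_j),\qquad
2\,\Cov(N_j,N_{j+k}\mid\F)=-\beta_1\Big(W_{j-1},w_j,\sum_{\ell=1}^{k-1}w_{j+\ell},w_{j+k}\Big).
\]
If $k>K$, the third argument of $\beta_1$ is at least $K\underline g/\bar g\ge1$, so the four terms in \eqref{beta1} vanish. It remains to expand $V_M=\frac1M\Var\big(\sum_jf(X_j)N_j\mid\F\big)$. \qed

\medskip
The proof of Theorem \ref{main} is now complete.

\section{Extension to Non-Constant Weights}\label{secextension}

So far, \textbf{I2} has only served to exclude that $\ell g(X_1)$ is almost surely an integer. The same two lemmas cover this case as well.

\begin{teo}\label{extension}
The conclusions of Theorem \ref{main} hold under \textbf{I1} whenever $g(X_1)$ is not almost surely constant.
\end{teo}

\begin{proof}
We only have to complete the proof of Lemma \ref{equidistribution} for those $\ell\ne0$ such that $\ell g(X_1)\in\Z$ almost surely. For such an $\ell$, we have $e_\ell(w_j)=e_\ell((\lambda_M-1)g(X_j))$ almost surely, and so
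\[
\big|e_\ell(w_j)-1-2\pi\ii\ell(\lambda_M-1)g(X_j)\big|\le2\pi^2\ell^2\bar g^2(\lambda_M-1)^2 .
\]
Inserting this in \eqref{telescope} and dividing by $2\pi|\ell||\lambda_M-1|$, we find that
\[
\Big|\frac1M\sum_{j=1}^Me_\ell(W_{j-1})g(X_j)\Big|\le\pi|\ell|\bar g^2|\lambda_M-1|\qquad\text{on the event }\{\lambda_M\ne1\}.
\]
Since $\Var(g(X_1))>0$, the classical central limit theorem gives $\Prob(\lambda_M=1)=\Prob(S_M=M)\to0$. The left-hand side therefore tends to $0$ in probability. As $\eta(g)=1$, Lemma \ref{decoupling} applied to $\Psi(u,x_0,\dots,x_K)=e_\ell(u)g(x_0)$ shows that $\frac1M\sum_{j=1}^Me_\ell(W_{j-1})\toP0$.
\end{proof}

\begin{remark}
Constant weights must be excluded. If $g(X_1)=1$ almost surely, then $Y_m^M=X_m$ and the limiting variance is $\sigma_1^2(f)$. On the other hand, $\int_0^1c(u,y)\,du=((1-y)^+)^3/6$ gives $\E(F_0)=\eta(f^2)/3$, $\E(F_1)=-\eta(f)^2/3$ and $F_k=0$ for $k\ge2$. Thus $\sigma_2^2(f)=\Var(f(X_1))/3$, which is positive unless $f(X_1)$ is almost surely constant.
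\end{remark}

\end{document}
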